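\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{exa}[theorem]{Example}
\newtheorem{que}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\haf}{\mathrm{haf}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Topological dynamics of classical spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isometry groups of infinite-dimensional symplectic, orthogonal and unitary spaces over finite fields. None of them is CAP in the sense of Basso and Zucker, and in countable dimension every orbit of the universal minimal flow is meager. In particular, there is no finite field over which the finite spaces with a skew-symmetric form have a precompact Ramsey expansion. This completes the solution of a problem of Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il, recently solved over $\F_2$. We also determine the Ramsey degree of every non-zero finite subspace. It is infinite except for the lines of a symplectic space of odd characteristic, for which we prove a Ramsey theorem. As an application, no unstable smoothly approximable structure has an $\omega$-categorical Ramsey expansion.
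\end{abstract}

\section{Introduction}

This paper concerns the minimal dynamics of the infinite classical groups over finite fields; the terms used here are defined in Section~\ref{Sec:Prelim}. The minimal flows of a topological group $G$ are the factors of a single one, the \emph{universal minimal flow} $\M(G)$. When $G$ is the automorphism group of a countable homogeneous structure, Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT} showed how to compute $\M(G)$ from a precompact Ramsey expansion of its age. Zucker \cite{Zuc} proved that such an expansion exists exactly when $\M(G)$ is metrizable, and exactly when all Ramsey degrees are finite. One of the first examples was the general linear group of a countable vector space over a finite field, where the Ramsey theorem is that of Graham, Leeb and Rothschild \cite{GLR}.

What happens when the space carries a form has been less clear. Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} found $\omega$-categorical structures with no $\omega$-categorical Ramsey expansion, but these are Hrushovski constructions, far from linear algebra. Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite[Conjecture 1.7]{HKN} conjectured that every class with the extension property for partial automorphisms has a precompact Ramsey expansion, and singled out finite skew-symmetric bilinear forms as an open case; see also \cite{HK}. Ivanov and Jaffrennou \cite{IJ} showed that symplectic spaces do not themselves have the Ramsey property. Very recently, Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il \cite[Theorem 6.2]{BHJN} settled the problem over $\F_2$ by showing that one-dimensional subspaces have infinite Ramsey degree. Their result passes to other fields of characteristic $2$ by taking traces. To our knowledge, odd characteristic has remained open.

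We settle the problem for all finite fields and all classical forms. To draw a dynamical consequence, we use the work of Basso and Zucker \cite{BZ}, building on \cite{BYMT}, on \emph{CAP} groups, which for Polish groups are those with metrizable $\M(G)$. They equip $\M(G)$ with a second uniformity, the \emph{UEB uniformity}, and prove that it agrees with the compact one exactly when $G$ is CAP. Thus, for a CAP group, a continuous function on $\M(G)$ which is invariant under an open subgroup has finite range. We construct such functions from the \emph{divided powers} of a form. These are polynomials whose leading terms are determined by the form but whose lower terms are not, so the possible choices make up a flow. The following is contained in Corollary~\ref{Cor:Classical}.

\begin{theorem*}
Let $G$ be the isometry group of an infinite-dimensional symplectic, orthogonal or unitary space over a finite field. Then $G$ is not CAP. If the dimension is countable, every orbit of $\M(G)$ is meager.
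\end{theorem*}

The second assertion is stronger than non-metrizability \cite{BYMT}, and it appears to be new even over $\F_2$.

One might expect that, as over $\F_2$, the failure is already witnessed by coloring lines. For symplectic spaces of odd characteristic the opposite is true. The next statement combines Theorems~\ref{Thm:Ramsey} and~\ref{Thm:Degrees}.

\begin{theorem*}
Let $A\neq 0$ be a finite subspace of an infinite-dimensional symplectic, orthogonal or unitary space $V$ over $\F_q$.
\begin{enumerate}
\item If $V$ is symplectic, $q$ is odd and $\dim A=1$, then $A$ has Ramsey degree $1$. That is, every finite coloring of the lines of $V$ is constant on non-degenerate subspaces of arbitrarily large finite dimension.
\item In every other case, $A$ has infinite Ramsey degree.
\end{enumerate}
\end{theorem*}

Our obstruction needs only that a form be preserved by an open subgroup. Together with the structure theory of Cherlin and Hrushovski \cite{CH}, this gives Theorem~\ref{Thm:Smooth}.

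\begin{theorem*}
Let $\mathbf K$ be an unstable smoothly approximable structure. Then $\mathbf K$ has no $\omega$-categorical Ramsey expansion, and every orbit of $\M(\aut(\mathbf K))$ is meager.
\end{theorem*}

Section~\ref{Sec:Prelim} gathers background. Section~\ref{Sec:Powers} constructs the divided powers of a form and bounds the size of their level sets. Section~\ref{Sec:NotCAP} turns this bound into a statement about the UEB uniformity. Section~\ref{Sec:Ramsey}, which is independent of the previous two, proves the Ramsey theorem in odd characteristic, and Section~\ref{Sec:Degrees} computes the remaining Ramsey degrees. Section~\ref{Sec:Smooth} treats smoothly approximable structures.

\subsection*{Notation}

Throughout, $p$ is a prime, $q$ is a power of $p$, and $\Tr$ is the trace from $\F_q$ to $\F_p$. A \emph{line} is a one-dimensional subspace. We write $[n]=\{1,\dots,n\}$, and $\sigma_m$ for the $m$-th elementary symmetric polynomial. Groups of permutations carry the topology of pointwise convergence.

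\section{Preliminaries}\label{Sec:Prelim}

\subsection{Topological dynamics and the UEB uniformity}

A \emph{$G$-flow} is a non-empty compact Hausdorff space with a continuous action of $G$. It is \emph{minimal} if all orbits are dense. The minimal flow $\M(G)$ admits a continuous equivariant map to every $G$-flow. The group is \emph{amenable} if every flow has an invariant probability measure, and \emph{extremely amenable} if every flow has a fixed point. It is \emph{CAP} if in every flow the union of the minimal subflows is closed. By \cite{KPT}, an $\omega$-categorical Ramsey expansion of a structure is the same as an $\omega$-categorical expansion with extremely amenable automorphism group.

We need only the part of the UEB uniformity that comes from open subgroups. For an open subgroup $U\leq G$ and $x,y\in\M(G)$, put $\partial_U(x,y)=0$ if $y\in\overline{UO}$ for every open $O\ni x$, and $\partial_U(x,y)=1$ otherwise.

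\begin{fact}[{\cite[Sections 4--6]{BZ}}]\label{Fact:BZ}
Each $\partial_U$ is a pseudo-metric on $\M(G)$, and it is continuous if $G$ is CAP. If $G$ is not CAP, then $\M(G)$ contains a copy of $\beta\omega$. In particular, groups with metrizable $\M(G)$, such as extremely amenable groups, are CAP.
\end{fact}

\begin{lemma}\label{Lem:FiniteRange}
Let $U\leq G$ be open, and let $\xi$ be a continuous $U$-invariant map from $\M(G)$ to a Hausdorff space. Then $\partial_U(x,y)=0$ implies $\xi(x)=\xi(y)$. If $G$ is CAP, then $\xi$ has finite range.
\end{lemma}

\begin{proof}
If $\xi(x)\neq\xi(y)$, pulling back disjoint neighborhoods gives a $U$-invariant open $O\ni x$ with $y\notin\overline O$. If $G$ is CAP, the classes of the equivalence relation $\partial_U=0$ are open, so there are finitely many.
\end{proof}

\subsection{Classical spaces}

A \emph{classical space} is an infinite-dimensional vector space $V$ over $\F_q$ with a non-degenerate form $\langle\cdot,\cdot\rangle$ which is alternating (\emph{symplectic}), hermitian (\emph{unitary}), or the polar form of a given quadratic form $Q$ (\emph{orthogonal}). In the last case, isometries are required to preserve $Q$.

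\begin{fact}[see \cite{Tay}]\label{Fact:Witt}
Every finite subspace of a classical space $V$ lies in a finite non-degenerate subspace $W$, and then $V=W\oplus W^\perp$. Every isometry between subspaces of $W$ extends to an isometry of $W$. If $\dim W\geq3$, then $W$ contains a hyperbolic pair.
\end{fact}

Hence the isometry group of $V$ has finitely many orbits on each $V^k$. It is amenable, since it contains a dense directed union of finite subgroups.

A \emph{copy} of a finite subspace is a subspace isometric to it. The \emph{Ramsey degree} of a finite subspace $A\leq V$ is the least $t$ with the following property: for every finite $B\leq V$ and every finite coloring of the copies of $A$, there is a copy of $B$ in which the copies of $A$ receive at most $t$ colors. By compactness, this is the usual Ramsey degree in the age of $V$. Coloring embeddings instead of copies does not affect finiteness.

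\subsection{Even forms}

Call a bilinear form $s$ on an $\F_p$-vector space \emph{even} if it is symmetric and, when $p=2$, also satisfies $s(v,v)=0$. Any bilinear map $b\colon V\times V'\to\F_p$ gives an even form on $V\oplus V'$, namely
\begin{equation}\label{Eq:Double}
s\big((v,w),(v',w')\big)=b(v,w')+b(v',w).
\end{equation}
It has infinite rank if $b$ does.

\begin{exa}\label{Exa:Even}
Let $V$ be a classical space. If $V$ is symplectic and $q$ is odd, put $k=2$, and let $s$ be the form \eqref{Eq:Double} on $V^2$ obtained from $b=\Tr\langle\cdot,\cdot\rangle$. Otherwise put $k=1$ and $s=\Tr\langle\cdot,\cdot\rangle$. In all cases $s$ is an even form on the $\F_p$-space $V^k$. It is invariant under isometries, and it is non-degenerate on $W^k$ for every non-degenerate $W\leq V$.
\end{exa}

An \emph{$n$-frame} for $s$ is a sequence $e_1,f_1,\dots,e_n,f_n$ such that $s(e_i,f_i)=1$ and vectors with different indices are orthogonal. A subspace on which $s$ has rank at least $4n$ contains an $n$-frame. Indeed, choose $e_1,f_1$ and pass to their orthogonal complement, which lowers the rank by at most $4$.

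\subsection{Compact semigroups}

\begin{fact}[{\cite[Chapters 1, 2 and 4]{HS}}]\label{Fact:Semigroup}
Let $S$ be a discrete monoid. Its multiplication extends to the space $\beta S$ of ultrafilters, making it a compact right-topological monoid.
\begin{enumerate}
\item The continuous extension of a homomorphism between discrete monoids is a homomorphism.
\item $\beta S$ has a smallest two-sided ideal $K(\beta S)$. For each idempotent $\varepsilon\in K(\beta S)$, the set $\varepsilon(\beta S)\varepsilon$ is a group with identity $\varepsilon$, and $K(\beta S)$ is the union of these groups.
\end{enumerate}
\end{fact}

\section{Divided powers of a form}\label{Sec:Powers}

In this section, $s$ is an even form on an $\F_p$-vector space $V$. For a function $P$ on $V$, write $\Delta_hP(v)=P(v+h)-P(v)$. The \emph{hafnian} is the symmetric multilinear form
\[
\haf(h_1,\dots,h_{2m})=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}s(h_i,h_j),
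\]
where $\pi$ ranges over the perfect matchings of $[2m]$.

\begin{defin}
Let $X_s$ be the set of sequences $P=(P_m)_{m\geq1}$ of functions $V\to\F_p$ such that
\[
\Delta_{h_1}\cdots\Delta_{h_{2m}}P_m(v)=\haf(h_1,\dots,h_{2m})
\]
for all $m\geq 1$ and all $v,h_1,\dots,h_{2m}\in V$. We regard $P$ as a map $V\to\F_p^\omega$, so that $X_s$ is a closed subset of $(\F_p^\omega)^V$.
\end{defin}

Informally, $P_m$ has the same leading term as $Q^m/m!$, where $Q$ is a quadratic form with polar form $s$. The case $p=m=2$ is familiar from the counterexample to the inverse conjecture for the Gowers norm \cite{GT,LMS}. The next proof uses the standard criterion for integrating a multilinear form; see \cite{TZ}.

\begin{lemma}\label{Lem:Nonempty}
$X_s\neq\emptyset$.
\end{lemma}

\begin{proof}
We first show that the hafnian vanishes when $p$ of its arguments are equal to the same vector $h$. A $p$-cycle on these positions permutes the matchings and preserves their terms, so only fixed matchings contribute. A fixed matching must pair the $p$ positions among themselves. Then $p=2$, and its term has the factor $s(h,h)=0$.

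Fix a basis $(b_i)_{i\in I}$ of $V$ with coordinate functions $x_i$. For a multi-index $k\in\omega^I$ with sum $2m$, let $b^k$ be a tuple listing each $b_i$ exactly $k_i$ times. Put
\[
P_m=\sum_k\haf(b^k)\prod_i\frac{x_i^{k_i}}{k_i!},
\]
where $k$ ranges over the multi-indices with sum $2m$ and all $k_i<p$. On the span of finitely many $b_i$, only finitely many terms are non-zero, and $P_m$ is a polynomial of degree at most $2m$. So $\Delta_{h_1}\cdots\Delta_{h_{2m}}P_m(v)$ does not depend on $v$, and it is symmetric and multilinear in the $h_j$. Its value at $b^l$ is $\haf(b^l)$ if all $l_i<p$, and $0$ otherwise. By the first paragraph, it agrees with the hafnian on all tuples of basis vectors, hence everywhere.
\end{proof}

Whatever the lower terms are, the $P_m$ must take many values together. The reduction to ballot monomials in the next proof is modeled on the description of standard monomials for uniform set families in \cite{HR}.

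\begin{lemma}\label{Lem:Cube}
Let $P\in X_s$, let $e_1,f_1,\dots,e_n,f_n$ be an $n$-frame, and let $v\in V$. Define $\psi=(\psi_1,\dots,\psi_n)\colon\{0,1\}^{2n}\to\F_p^n$ by
\[
\psi_m(x,y)=P_m\Big(v+\sum_i(x_ie_i+y_if_i)\Big).
\]
\begin{enumerate}
\item $\psi$ takes at least $n+1$ values.
\item Every fiber of $\psi$ has at most $\binom{2n+1}{n}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Each function $\{0,1\}^{2n}\to\F_p$ is a multilinear polynomial in a unique way, and its coefficients are its iterated differences at the origin. Differences of $P_m$ of order greater than $2m$ vanish. The hafnian of $2m$ distinct members of the frame is $1$ if they form $m$ of the pairs $\{e_i,f_i\}$, and $0$ otherwise. So, with $z_i=x_iy_i$,
\[
\psi_m=\sigma_m(z_1,\dots,z_n)+(\text{terms of degree less than }2m).
\]
The functions $1,\psi_1,\dots,\psi_n$ have distinct degrees, so they are linearly independent. They all factor through $\psi$, which proves item 1.

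For item 2, let $Z$ be a fiber. Filter the algebra of functions on $\{0,1\}^{2n}$ by degree. The associated graded algebra is $R=\F_p[x,y]/(x_i^2,y_i^2:i\in[n])$. The functions vanishing on $Z$ form an ideal of codimension $|Z|$, so its associated graded ideal $J\subseteq R$ also has codimension $|Z|$. Since $\psi_m$ is constant on $Z$, we have $\sigma_m(z_1,\dots,z_n)\in J$ for all $m\in[n]$. Thus $\prod_i(1+tz_i)=1$ in $(R/J)[t]$. As $z_i^2=0$, it follows that for every $S\subseteq[n]$,
\begin{equation}\label{Eq:Split}
\prod_{i\in S}(1+tz_i)=\prod_{i\notin S}(1-tz_i).
\end{equation}

Write the monomials of $R$ as $u=u_1\cdots u_n$ with $u_i\in\{1,x_i,y_i,z_i\}$. Call $u$ \emph{good} if no initial segment of $u_1,\dots,u_n$ contains more $z$'s than $1$'s. We claim that the good monomials span $R/J$.

Suppose $u$ is not good, and let $u_1,\dots,u_k$ be the shortest segment witnessing this. The sets $T=\{i\leq k:u_i=z_i\}$ and $C=\{i\leq k:u_i=1\}$ have sizes $m$ and $m-1$ for some $m\geq1$. Write $u=u'\prod_{i\in T}z_i$, and put $S=T\cup\{k+1,\dots,n\}$. If $i\notin S\cup C$, then $u_i\in\{x_i,y_i\}$, so $u'z_i=0$. Multiplying \eqref{Eq:Split} by $u'$ and comparing coefficients of $t^m$, we get in $R/J$
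\[
u'\sigma_m(z_i:i\in S)=\pm\, u'\sigma_m(z_i:i\in C)=0.
\]
One term on the left is $u$. Every other non-zero term is a monomial in which the sum of the indices of the $z$'s is larger. The claim follows by downward induction on this sum.

It remains to count the good monomials. Replace $1,x_i,y_i,z_i$ by the pairs of steps $++$, $+-$, $-+$, $--$ respectively, and put one step $+$ in front. This is a bijection from the good monomials to the walks of length $2n+1$ which start at $0$ and never become negative. There are $\binom{2n+1}{n}$ such walks.
\end{proof}

\begin{cor}\label{Cor:Density}
Let $P\in X_s$, and let $W\leq V$ be a finite subspace containing an $n$-frame. Then $(P_1,\dots,P_n)$ takes each value on at most $2|W|/\sqrt n$ elements of $W$.
\end{cor}

\begin{proof}
Average item 2 of Lemma~\ref{Lem:Cube} over $v\in W$, and use $\binom{2n+1}{n}\leq2\binom{2n}{n}\leq2\cdot4^n/\sqrt n$.
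\end{proof}

\section{Groups which preserve a form}\label{Sec:NotCAP}

Basso and Zucker show that when $G$ is not CAP, some UEB ball in $\M(G)$ is nowhere dense \cite[Lemma 4.4]{BZ}. For the amenable groups considered here, all small balls are.

\begin{theorem}\label{Thm:NotCAP}
Let $G$ be a topological group and $G_0\leq G$ an open subgroup. Suppose that $G_0$ acts linearly on an $\F_p$-vector space $V$, with open stabilizers and finitely many orbits, preserving an even form $s$ of infinite rank.
\begin{enumerate}
\item $G$ is not CAP.
\item If $G$ is amenable, there is an open subgroup $U$ such that $\{y:\partial_U(x,y)=0\}$ is nowhere dense for every $x\in\M(G)$.
\item If $G$ is amenable and Polish, every orbit of $\M(G)$ is meager.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $G_v\leq G_0$ for the stabilizer of $v\in V$. By Lemma~\ref{Lem:Nonempty}, $X_s$ is a $G_0$-flow under $(gP)(v)=P(g^{-1}v)$. Let $Y$ be the compact space of maps $y\colon G\to X_s$ with $y(g_0h)=g_0y(h)$ for all $g_0\in G_0$ and $h\in G$. It is non-empty, and $G$ acts on it by homeomorphisms via $(gy)(h)=y(hg)$. The action is continuous, because the coordinate $y\mapsto y(h)(v)$ is invariant under the open subgroup $h^{-1}G_vh$. Composing a $G$-map $\M(G)\to Y$ with evaluation at $1_G$, we obtain a continuous $G_0$-equivariant map $\pi\colon\M(G)\to X_s$.

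For $v\in V$, define $\xi_v\colon\M(G)\to\F_p^\omega$ by $\xi_v(x)=\pi(x)(v)$. Then $\xi_v$ is continuous, and
\begin{equation}\label{Eq:Equivariant}
\xi_{gv}(gx)=\xi_v(x)\quad\text{for all }g\in G_0.
\end{equation}
In particular, $\xi_v$ is $G_v$-invariant.

Suppose $G$ is CAP. By Lemma~\ref{Lem:FiniteRange}, each $\xi_v$ has finite range. By \eqref{Eq:Equivariant}, this range depends only on the orbit of $v$. Hence any $\pi(x)$ takes only finitely many values on $V$. Since $V$ contains $n$-frames for all $n$, this contradicts item 1 of Lemma~\ref{Lem:Cube}.

Now suppose $G$ is amenable, and let $\mu$ be an invariant probability measure on $\M(G)$. By minimality, non-empty open sets have positive measure. We claim that for some $v$, all fibers of $\xi_v$ are nowhere dense. If not, then every $\xi_v$ has a fiber of positive measure. Using \eqref{Eq:Equivariant} and the finiteness of the number of orbits, we find a finite set $C\subseteq\F_p^\omega$ and $\delta>0$ with $\mu(\xi_v^{-1}(C))\geq\delta$ for all $v\in V$. If $W\leq V$ is finite and contains an $n$-frame, Corollary~\ref{Cor:Density} gives
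\[
\delta\leq\int\frac{|\{v\in W:\pi(x)(v)\in C\}|}{|W|}\,d\mu(x)\leq\frac{2|C|}{\sqrt n}.
\]
This is false for large $n$, which proves the claim.

Take $v$ as in the claim and put $U=G_v$. Item 2 follows from Lemma~\ref{Lem:FiniteRange}. Each $U$-orbit lies in a fiber of $\xi_v$, so it is nowhere dense. If $G$ is Polish, then $U$ has countable index, and item 3 follows.
\end{proof}

\begin{cor}\label{Cor:Classical}
The isometry group $G$ of a classical space $V$ is not CAP, and $\M(G)$ contains a copy of $\beta\omega$. If $V$ is countable, every orbit of $\M(G)$ is meager.
\end{cor}

\begin{proof}
Apply Theorem~\ref{Thm:NotCAP} to the form on $V^k$ from Example~\ref{Exa:Even}, and use Fact~\ref{Fact:BZ}.
\end{proof}

\begin{cor}\label{Cor:Interpret}
Let $\mathbf K$ be a countable structure which interprets, with parameters, two $\F_p$-vector spaces $V,V'$ and a bilinear map $V\times V'\to\F_p$ of infinite rank. Then $\mathbf K$ has no $\omega$-categorical Ramsey expansion.
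\end{cor}

\begin{proof}
Let $G$ be the automorphism group of an $\omega$-categorical expansion, and let $G_0$ be the stabilizer of the parameters. Then $G_0$ has finitely many orbits on $V\oplus V'$ and preserves the form \eqref{Eq:Double}. So $G$ is not CAP, and hence is not extremely amenable.
\end{proof}

For instance, this applies to every countably infinite extraspecial $p$-group, through its commutator map.

\section{A Ramsey theorem in odd characteristic}\label{Sec:Ramsey}

In Example~\ref{Exa:Even}, symplectic spaces of odd characteristic required pairs of vectors. We now show that this cannot be avoided.

\begin{theorem}\label{Thm:Ramsey}
Let $q$ be odd. For all $n,r\geq1$ there is $N$ with the following property. For every $r$-coloring of the lines of a non-degenerate symplectic space of dimension $2N$ over $\F_q$, there is a non-degenerate subspace of dimension $2n$ all of whose lines have the same color.
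\end{theorem}

Idempotent ultrafilters on words are a familiar source of partition theorems \cite{FK,BBH}. By themselves they are of no use here, since the form carried by an idempotent is zero. We work instead in the group surrounding a minimal idempotent, which reduces the theorem to an identity in a free group.

\subsection{An identity in a free group}

Let $H=\F_q^2$, with the symplectic form $\det$. Let $\Phi$ be the free group with generators $[a]$ for $a\in H\setminus\{0\}$, and put $[0]=1$. For a finite-dimensional space $W$, let $\Phi_W$ be the free group with generators $[\varphi]$ for $\varphi\in\Hom(W,H)$. For $u\in W$, define homomorphisms $\ev_u$, with values in $\Phi$, and $\delta$, with values in the additive group of alternating forms on $W$, by
\[
\ev_u[\varphi]=[\varphi u],\qquad \delta[\varphi]=\det(\varphi\,\cdot\,,\varphi\,\cdot\,).
\]
A linear map $\alpha\colon W'\to W$ induces $\alpha^*\colon\Phi_W\to\Phi_{W'}$ by $[\varphi]\mapsto[\varphi\alpha]$. We have $\ev_u(\alpha^*w)=\ev_{\alpha u}(w)$, and $\delta(\alpha^*w)$ is the pullback of $\delta(w)$ along $\alpha$.

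The second step of the next proof is a standard commutator argument for subdirect products; compare \cite{BHMS}.

\begin{lemma}\label{Lem:Word}
Let $q$ be odd. For every alternating form $\eta$ on $W$, there is $w\in\Phi_W$ such that $\delta(w)=\eta$ and $\ev_u(w)=1$ for all $u\in W$.
\end{lemma}

\begin{proof}
Given a non-zero alternating form on $H$, every alternating form on $W$ is a sum of pullbacks of it along linear maps $W\to H$. So it suffices to find $w\in\Phi_H$ with $\delta(w)\neq0$ and all $\ev_u(w)$ trivial. We identify alternating forms on $H$ with scalars, so that $\delta[\varphi]=\det\varphi$. Let $\Phi=\Gamma_1\geq\Gamma_2\geq\cdots$ be the lower central series.

\emph{Step 1: there is $w'\in\Phi_H$ with $\delta(w')\neq0$ and $\ev_u(w')\in\Gamma_q$ for all $u$.} Identify $H$ with $\F_{q^2}$ and write $\bar x=x^q$. Let $D$ be the group consisting of the maps $x\mapsto cx$ and $x\mapsto c\bar x$ with $c\bar c=1$. It has order $2(q+1)$. Maps of the first kind have determinant $1$ and those of the second kind have determinant $-1$; write $\sgn(d)\in\mathbb Z$ for this sign. Each $u\neq0$ is fixed by the involution $\rho_u\colon x\mapsto(u/\bar u)\bar x$, which has sign $-1$.

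Put $w_1=[\mathrm{id}]$ and, taking the factors in any order,
\[
w_{k+1}=\prod_{d\in D}(d^*w_k)^{\sgn(d)}.
\]
Then $\delta(w_{k+1})=|D|\,\delta(w_k)=2\delta(w_k)$, so $\delta(w_k)\neq0$ for all $k$. Suppose that $\ev_u(w_k)\in\Gamma_k$ for all $u$. For $u\neq0$ we have
\[
\ev_u(w_{k+1})=\prod_{d\in D}\ev_{du}(w_k)^{\sgn(d)},
\]
and in the abelian group $\Gamma_k/\Gamma_{k+1}$ the factors indexed by $d$ and $d\rho_u$ cancel. So $\ev_u(w_{k+1})\in\Gamma_{k+1}$. As $\ev_0$ is trivial, $w'=w_q$ is as required.

\emph{Step 2: correcting the values.} Let $u_0,\dots,u_q$ span the $q+1$ lines of $H$. For $\lambda\in H^*$, let $\iota_\lambda\colon\Phi\to\Phi_H$ be the homomorphism $[a]\mapsto[x\mapsto\lambda(x)a]$. Then $\delta\circ\iota_\lambda=0$. The map $\ev_u\circ\iota_\lambda$ is the identity if $\lambda(u)=1$, and is trivial if $\lambda(u)=0$.

Fix $i$. For each $j\neq i$, choose $\lambda_j$ with $\lambda_j(u_i)=1$ and $\lambda_j(u_j)=0$. Given $g_j\in\Phi$ for $j\neq i$, consider the left-normed commutator of the $q$ elements $\iota_{\lambda_j}(g_j)$. It lies in $\ker\delta$. Its value at $u_i$ is the corresponding commutator of the $g_j$, and its value at each other $u_j$ is $1$. Such commutators of the $g_j$ generate $\Gamma_q$. Hence there is $y_i\in\ker\delta$ with $\ev_{u_i}(y_i)=\ev_{u_i}(w')^{-1}$ and $\ev_{u_j}(y_i)=1$ for $j\neq i$.

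Put $w=w'y_0\cdots y_q$. Then $\delta(w)\neq0$, and $\ev_{u_i}(w)=1$ for all $i$. Finally, for $c\neq0$, the map $\ev_{cu}$ is $\ev_u$ followed by the automorphism $[a]\mapsto[ca]$ of $\Phi$. So $\ev_u(w)=1$ for all $u$.
\end{proof}

\subsection{Proof of the Ramsey theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Ramsey}]
By compactness, it suffices to consider an $r$-coloring of the lines of the orthogonal direct sum $V=\bigoplus_\omega H$. We view it as a coloring $\chi$ of vectors, giving $0$ an arbitrary color.

Let $S$ be the free monoid on $H\setminus\{0\}$. For $v\in V$, let $\mathrm{word}(v)\in S$ list the non-zero coordinates of $v$ in order. Applying Ramsey's theorem successively to words of length $1,2,\dots$, we find a coloring $\chi'$ of $S$ and infinite sets $I_1\supseteq I_2\supseteq\cdots$ of coordinates such that $\chi(v)=\chi'(\mathrm{word}(v))$ whenever $v$ has at most $\ell$ non-zero coordinates, all in $I_\ell$.

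Let $(W,\eta)$ be a non-degenerate symplectic space of dimension $2n$, and let $\lambda_1,\dots,\lambda_{2n}$ be a basis of $W^*$. Call $u\in W$ \emph{normalized} if $u\neq0$ and the first non-zero $\lambda_j(u)$ equals $1$. Each line contains a normalized vector. Let $T$ be the free monoid on $\Hom(W,H)$. Define $\ev_u\colon T\to S$ and $\delta$ on $T$ by the same formulas as before, a zero letter being read as the empty word.

It suffices to find $t=\varphi_1\cdots\varphi_\ell\in T$ such that $\delta(t)=\eta$ and $\chi'(\ev_ut)$ is the same for all normalized $u$. Indeed, send $u$ to the vector with entries $\varphi_1u,\dots,\varphi_\ell u$ in the first $\ell$ coordinates of $I_\ell$. This linear map pulls the form of $V$ back to $\eta$, so it is injective, and its image is the required subspace.

Extend $\ev_u$ and $\delta$ to $\beta T$ using Fact~\ref{Fact:Semigroup}. Fix an idempotent $\varepsilon_0\in K(\beta S)$, and let $\mathcal G_0$ be the group $\varepsilon_0(\beta S)\varepsilon_0$. We first find an idempotent $\varepsilon\in K(\beta T)$ with $\ev_u(\varepsilon)=\varepsilon_0$ for all normalized $u$.

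Let $a_j\in\beta T$ be the image of $\varepsilon_0$ under the extension of the homomorphism $S\to T$ which sends a letter $a$ to the letter $x\mapsto\lambda_j(x)a$. Then $\ev_u(a_j)$ is $\varepsilon_0$ if $\lambda_j(u)=1$, and is the empty word if $\lambda_j(u)=0$. Pick $b\in K(\beta T)$ and put
\[
c=a_1a_2\cdots a_{2n}\,b\,a_{2n}\cdots a_2a_1\in K(\beta T).
\]
For normalized $u$, the product $\ev_u(c)$ begins and ends with $\varepsilon_0$, so it lies in $\mathcal G_0$. Let $\varepsilon\in K(\beta T)$ be an idempotent such that $c$ belongs to the group $\mathcal G=\varepsilon(\beta T)\varepsilon$. Since $\varepsilon=c\,c^{-2}c$ in $\mathcal G$, the idempotent $\ev_u(\varepsilon)$ also lies in $\mathcal G_0$. Therefore it equals $\varepsilon_0$.

Define group homomorphisms $\theta\colon\Phi_W\to\mathcal G$ and $\theta_0\colon\Phi\to\mathcal G_0$ by
\[
\theta[\varphi]=\varepsilon\varphi\varepsilon,\qquad\theta_0[a]=\varepsilon_0a\varepsilon_0.
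\]
For normalized $u$, the map $\ev_u$ restricts to a group homomorphism $\mathcal G\to\mathcal G_0$, and checking on generators gives $\ev_u\circ\theta=\theta_0\circ\ev_u$. Also $\delta\circ\theta=\delta$, because $\delta(\varepsilon)=0$. Let $w$ be given by Lemma~\ref{Lem:Word} for $\eta$, and put $\tau=\theta(w)$. Then
\[
\delta(\tau)=\eta,\qquad\ev_u(\tau)=\varepsilon_0\ \text{ for all normalized }u.
\]
Let $C\subseteq S$ be the color class of $\chi'$ which belongs to $\varepsilon_0$. The ultrafilter $\tau$ contains $\{t:\delta(t)=\eta\}$ and each of the finitely many sets $\{t:\ev_ut\in C\}$ with $u$ normalized. Any $t$ in their intersection is as required.
\end{proof}

\section{Ramsey degrees in classical spaces}\label{Sec:Degrees}

\begin{theorem}\label{Thm:Degrees}
Let $V$ be a classical space over $\F_q$, and let $A\neq0$ be a finite subspace. The Ramsey degree of $A$ is $1$ if $V$ is symplectic, $q$ is odd and $\dim A=1$. Otherwise it is infinite.
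\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{Thm:Ramsey}, since every finite subspace lies in a finite non-degenerate one, and non-degenerate symplectic spaces of the same finite dimension are isometric.

For the second, let $k$ and $s$ be as in Example~\ref{Exa:Even}. By assumption $\dim A\geq k$, so we may fix a linearly independent tuple $a\in A^k$. Fix also $P\in X_s$ and $n\geq1$. Color each copy $A'$ of $A$ by the set of values that $(P_1,\dots,P_n)$ takes on $(A')^k$. This is a finite coloring. Let $B\supseteq A$ be a finite non-degenerate subspace of dimension at least $4n$, and let $B'$ be any copy of $B$. Then $(B')^k$ contains an $n$-frame.

Let $\Omega\subseteq(B')^k$ be the set of linearly independent tuples isometric to $a$. We check that $|\Omega|\geq q^{-2}|B'|^k$. If $k=1$, take a hyperbolic pair $e,f\in B'$. For each $w\in B'$ orthogonal to $e$ and $f$, there is a scalar $x$ with $xe+f+w\in\Omega$. Indeed, any $x$ works in the symplectic case, while in the other two cases the norm of this vector is $x+Q(w)$ or $x+\bar x+\langle w,w\rangle$. If $k=2$, then for each $v\neq0$ in $B'$ there are at least $|B'|/q-q$ vectors $w$ with $(v,w)\in\Omega$. This suffices, as $|B'|\geq q^4$ and $q\geq3$.

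By Fact~\ref{Fact:Witt}, every tuple in $\Omega$ lies in a copy of $A$ contained in $B'$. By Corollary~\ref{Cor:Density}, the map $(P_1,\dots,P_n)$ takes at least $\sqrt n/(2q^2)$ values on $\Omega$. Each color accounts for at most $|A|^k$ values. So the copies of $A$ in $B'$ receive at least $\sqrt n/(2q^2|A|^k)$ colors, and $n$ was arbitrary.
\end{proof}

The age of a symplectic space over $\F_q$ is the class of all finite $\F_q$-spaces with an alternating form. By Theorem~\ref{Thm:Degrees} and \cite{Zuc}, this class has no precompact Ramsey expansion, whatever $q$ is.

Over $\F_2$, Lemma~\ref{Lem:Cube} gives the exact form of the theorem of \cite{BHJN}.

\begin{exa}\label{Exa:Sharp}
Let $V$ be a symplectic space over $\F_2$. Every finite coloring of $V\setminus\{0\}$ takes at most $n$ values on some non-degenerate subspace of dimension $2n$, and $n$ is best possible.

For the upper bound, note that $V$ contains a copy of the space of even-weight vectors of $\F_2^{2N+1}$ with the dot product, for every $N$. If $N$ is large, Ramsey's theorem gives $2n+1$ coordinates on which the color depends only on the weight. The even-weight vectors supported there form a non-degenerate space of dimension $2n$, with $n$ non-zero weights. For the lower bound, color by $(P_1,\dots,P_n)$. A symplectic basis of a non-degenerate subspace of dimension $2n$ is an $n$-frame. So the subspace receives at least $n+1$ colors, and its non-zero vectors receive at least $n$.
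\end{exa}

\begin{que}
What is the optimal number of colors, as a function of the dimension, in the other cases of infinite Ramsey degree?
\end{que}

\section{Smoothly approximable structures}\label{Sec:Smooth}

A countable $\omega$-categorical structure $\mathbf K$ is \emph{smoothly approximable} if it is the union of a chain of finite sets $E_n$ such that any two tuples from $E_n$ in the same $\aut(\mathbf K)$-orbit are in the same orbit of the setwise stabilizer of $E_n$. Countable classical spaces are examples. The definition implies that the age of $\mathbf K$, in the language of all orbits, has the extension property for partial automorphisms. So $\aut(\mathbf K)$ has a dense increasing union of compact subgroups \cite[Proposition 6.4]{KR}, and is amenable.

\begin{fact}[{\cite[Theorem 2 and Section 2.1]{CH}}]\label{Fact:CH}
A smoothly approximable structure is bi-interpretable with a structure carrying a definable tree order of finite height, in which each element is either algebraic over its predecessors or lies in a geometry definable over them. Each such geometry is stably embedded, has no further induced structure, and is of one of the following kinds:
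\begin{enumerate}
\item a pure set, or the projective space of a pure vector space over a finite field;
\item the projective geometry of a classical space, or of a pair of infinite vector spaces in duality over a finite field;
\item an affine or quadratic geometry attached to a projective geometry occurring lower in the tree, where quadratic geometries are attached only to symplectic ones.
\end{enumerate}
\end{fact}

\begin{theorem}\label{Thm:Smooth}
Let $\mathbf K$ be an unstable smoothly approximable structure. Then every orbit of $\M(\aut(\mathbf K))$ is meager, and no $\omega$-categorical expansion of $\mathbf K$ has a CAP automorphism group. In particular, $\mathbf K$ has no $\omega$-categorical Ramsey expansion.
\end{theorem}

\begin{proof}
Suppose that no geometry of the second kind occurs in Fact~\ref{Fact:CH}. Then every element is reached in boundedly many steps, each algebraic or lying in a strongly minimal set defined over the previous ones. There are then only countably many types over a countable set, so $\mathbf K$ is stable, contrary to assumption.

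Hence there are infinite $\F_q$-spaces $V,V'$, possibly equal, and a non-degenerate bilinear or sesquilinear pairing $\langle\cdot,\cdot\rangle\colon V\times V'\to\F_q$, such that $\mathbf K$ interprets with parameters the projective spaces of $V$ and $V'$, together with collinearity and orthogonality. Choose two-dimensional subspaces $L\leq V$ and $L'\leq V'$ with $\langle L,L'\rangle\neq0$. Let $G_0\leq\aut(\mathbf K)$ be the open subgroup fixing the parameters and all projective points of $L$ and $L'$.

By the fundamental theorem of projective geometry, each $g\in G_0$ is induced by unique linear automorphisms of $V$ and $V'$ which fix $L$ and $L'$ pointwise. They preserve orthogonality, so they multiply the pairing by a constant, and this constant is $1$ since $\langle L,L'\rangle\neq0$. Thus $G_0$ acts linearly on $V\oplus V'$ and preserves the even form \eqref{Eq:Double} obtained from $b=\Tr\langle\cdot,\cdot\rangle$, which has infinite rank.

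An element of $G_0$ fixing all projective points of $L+\F_qv$ fixes $v$, and similarly in $V'$. So stabilizers are open. If $G$ is the automorphism group of an $\omega$-categorical expansion of $\mathbf K$, then $G\cap G_0$ has finitely many orbits on pairs of projective points, and hence on $V\oplus V'$. By Theorem~\ref{Thm:NotCAP}, $G$ is not CAP. Since $\aut(\mathbf K)$ is amenable and Polish, item 3 of that theorem gives the assertion about orbits.
\end{proof}

\end{document}
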